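\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Counting Paths in an Ideal Cipher Transcript and the Collision Resistance of MDC-2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponent of the collision resistance of MDC-2, the classical construction of a $2n$-bit hash function from an $n$-bit block cipher. We show that, in the ideal cipher model, an adversary making $q$ queries finds a collision with probability at most $2^{O(\sqrt{n\log n})}q/2^n$. Thus the query complexity of finding a collision is $2^{(1-o(1))n}$, which matches the birthday attack in the exponent. This improves the lower bound of about $2^{3n/5}$ proved by Steinberger in 2007. The proof rests on a bound for the number of long paths in the transcript of an adaptive adversary.
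\end{abstract}

\section{Introduction}
\subsection{Background}
A \emph{block cipher} with key set $\Kc$ is a family $(E_K)_{K\in\Kc}$ of permutations of $\{0,1\}^n$. In the \emph{ideal cipher model} these permutations are independent and uniformly random. An \emph{adversary} is an algorithm of unlimited computing power which adaptively asks for values $E_K(M)$ or $E_K^{-1}(Y)$, with keys of its choice.

Throughout, $n$ is even, $N=2^n$, and logarithms are binary. Write $Z^L$ and $Z^R$ for the two halves of $Z\in\{0,1\}^n$, and let
\[
\sw(Z_0,Z_1)=\big(Z_0^LZ_1^R,\ Z_1^LZ_0^R\big).
\]
Fix two maps $\varphi_0,\varphi_1:\{0,1\}^n\to\Kc$. A \emph{state} is a pair $s=(A_0,A_1)$ of $n$-bit words, and we say that it \emph{carries} the keys $\varphi_0(A_0)$ and $\varphi_1(A_1)$. The compression function of \emph{MDC-2} takes a state and a block $M\in\{0,1\}^n$ to the state
\[
F(s,M)=\sw\big(E_{\varphi_0(A_0)}(M)\oplus M,\ E_{\varphi_1(A_1)}(M)\oplus M\big).
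\]
The hash of a sequence of blocks $(M_1,\dots,M_L)$ is $s_L$, where $s_0=\IV$ is a fixed state and $s_j=F(s_{j-1},M_j)$. In the simplest version both key maps are the identity. In practice they overwrite a few bits so as to separate the two sides.

As usual, an adversary \emph{finds a collision} if its queries and their answers contain the computations of the hashes of two distinct block sequences, and these hashes are equal. This covers every injective padding rule. Let $\Adv(q)$ be the largest probability of finding a collision with $q$ queries.

MDC-2 was designed at IBM in the late 1980s \cite{MS} and standardized in ISO/IEC 10118-2. The purpose of doubling the output length is to raise the cost of a collision from $2^{n/2}$ to about $2^n$. This cannot be proved by the usual reduction to the compression function, because a collision for $F$ can be found with $O(2^{n/2})$ queries. The first nontrivial bound was obtained in 2007 by Steinberger \cite{S07}, who showed that about $2^{3n/5}$ queries are necessary. In the other direction, Knudsen, Mendel, Rechberger and Thomsen \cite{KMRT} gave an attack of complexity about $2^n(\log n)/n$. To our knowledge, the gap between the exponents $3/5$ and $1$ has not been narrowed since.

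For the slower variant MDC-4, lower bounds were proved by Fleischmann, Forler, Lucks and Wenzel \cite{FFLW} and by Mennink \cite{M14}, who reached $2^{5n/8}$. Lee and Stam \cite{LS} designed an alternative to MDC-2, called MJH, and proved that it withstands $2^{(1-\delta)n}$ queries for every $\delta>0$.

\subsection{The Main Result}
We show that the exponent for MDC-2 itself is $1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if $\varphi_0$ and $\varphi_1$ are at most $n$-to-one and the two keys carried by $\IV$ are distinct, then for every $q\ge1$,
\[
\Adv(q)\le 2^{C\sqrt{n\log n}}\cdot\frac{q}{2^n}.
\]
\end{theorem}

There is no restriction on the lengths of the messages or on the order of the queries. Since the birthday attack uses $O(2^n)$ queries, we obtain the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the least $q$ with $\Adv(q)\ge1/2$ lies between $2^{n-O(\sqrt{n\log n})}$ and $O(2^n)$.
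\end{corollary}

\begin{remark*}
If both key maps are the identity, then the bound is sharp up to the factor $2^{O(\sqrt{n\log n})}$ whenever $\sqrt N\ll q\le N$. Indeed, with probability $\Omega(q/N)$ one of $q/4$ single blocks leads from $\IV$ to a state of the form $(A,A)$. All successors of such a state have the same form, so $O(\sqrt N)$ further queries give a collision with constant probability. This also explains the assumption on $\IV$.
\end{remark*}

\subsection{Comparison with the Proof by Steinberger}
Steinberger \cite{S07} examines the last two applications of $F$ in each of the colliding computations. He bounds the numbers of queries whose outputs agree fully or in one half, and analyses each configuration at the moment when its last query is made. We use both of these devices.

The difficulty is that $q$ queries can determine about $q^2$ applications of $F$. The adversary may prepare a large structure first and connect it to $\IV$ only later. Instead of two applications, we follow about $\sqrt{n/\log n}$ of them. We show that, up to factors polynomial in $n$, each additional application reduces the number of known paths ending at a given key by a factor $q/N$, until only $N^{o(1)}$ paths remain.

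To cope with all orders of the queries at once, we count paths in which some queries are prescribed, and use induction on the number of the remaining ones. The inductive hypothesis then bounds both the expected and the largest possible increment of the count. This scheme comes from the study of extension counts in random graphs, see Spencer \cite{Sp} and, in particular, Kim and Vu \cite{KV}. Here it is applied to a set of queries chosen adaptively.

\subsection{Structure of the Paper}
In Section~\ref{sec:thm} we state the path counting result, Lemma~\ref{lem:sparse}, and deduce Theorem~\ref{thm:main} from it by first moment estimates. Section~\ref{sec:prep} contains a tail inequality and two counting arguments, which are combined in Section~\ref{sec:lem} to prove the lemma. No external results are used.

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}
We may assume that $n$ is large. Set
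\[
k=\Big\lceil\sqrt{n/\log n}\,\Big\rceil,\qquad \eps=2^{-n/k},
\]
so that $N\eps^k=1$. We write $X\lesssim Y$ if $X\le n^{O(k)}Y$, with an absolute implied constant. Our goal is to show that $\Adv(q)\lesssim q/N$. As $1/\eps\le n^k$, we assume from now on that $q\le\eps N$.

We may also assume that the adversary is deterministic, that it never asks a query whose answer it knows, and that $\Kc$ is the union of the images of $\varphi_0$ and $\varphi_1$. Thus $|\Kc|\le2N$. Note that at most $2nN$ states carry a given key, and at most $n^2$ states have a given ordered pair of keys.

A \emph{triple} is an element $x=(K,M,Z)$ of $\Kc\times\{0,1\}^n\times\{0,1\}^n$. Its entries are its \emph{key}, \emph{block} and \emph{value}. The $t$-th query, in either direction, yields a new triple $x_t=(K,M,E_K(M)\oplus M)$, and $t$ is the \emph{time} of this triple. The \emph{transcript} at time $t$ is $Q_t=\{x_1,\dots,x_t\}$. Let $p_t(x)$ be the conditional probability that $x_t=x$, given the first $t-1$ answers. Since $q\le N/2$, the following hold.
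\begin{enumerate}
\item[(P1)] We have $p_t(x)\le2/N$. All triples with $p_t(x)>0$ have the same key $K_t$, and their values are distinct.
\item[(P2)] For every $x$ we have $\sum_tp_t(x)\le4/N$, because only one forward query and one inverse query can yield $x$.
\end{enumerate}

A \emph{step} from a state $(A_0,A_1)$ is a pair of triples $(\varphi_b(A_b),M,Z_b)$, $b=0,1$, with a common block. It leads to the state $\sw(Z_0,Z_1)$. A \emph{path} of length $\ell\ge0$ consists of states $s_0,\dots,s_\ell$ and, for $j=1,\dots,\ell$, a step from $s_{j-1}$ to $s_j$, called step $j$. The triples of a path are arbitrary and need not agree with the cipher. In particular, every state can be reached by a path of any length. We call $s_0$ the \emph{source} and $s_\ell$ the \emph{target}, and we say that the path \emph{ends at} $K$ if its target carries $K$. A range of consecutive steps is always regarded as a path, so an empty range is a single state.

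Each step has two \emph{positions}, which are \emph{partners} of each other. Since $\sw$ is a bijection, the target of a step determines both of its values. Hence
\begin{equation}\label{eq:det}
\text{the source, the target and one triple of a step determine the other triple.}
\end{equation}
A path is \emph{simple} if no triple occupies two positions within $3k$ consecutive steps. A \emph{chain} is a path with source $\IV$. A path is \emph{in $Q$} if all its triples belong to $Q$. Thus a collision gives two distinct chains in $Q_q$ with the same target.

We need to count paths which are only partly in the transcript. A \emph{pattern} of length $\ell$ declares each of the $2\ell$ positions to be \emph{seen}, \emph{open}, or \emph{fixed} to a specified triple, in such a way that no step has two open positions. A \emph{copy} of the pattern in $Q$ is a path of length $\ell$ which has the specified triples at the fixed positions and members of $Q$ at the seen positions, and in which no triple occupies two seen positions within $k$ consecutive steps. The triples at the fixed and open positions need not belong to $Q$. A copy with $r$ open positions has \emph{weight} $N^{-r}$, and the weight of a family is the sum of the weights of its members.

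Call a transcript $Q$ \emph{sparse} if
\begin{enumerate}
\item[(S1)] at most $n$ triples of $Q$ have any given value, and
\item[(S2)] for every pattern of length $k$ and every key $K$, the copies in $Q$ which end at $K$ have weight at most $n^{9k+2}$.
\end{enumerate}
Subsets of sparse transcripts are sparse. The next lemma is proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:sparse}
With probability at least $1-N^{-2}$ the transcript $Q_q$ is sparse.
\end{lemma}

For the rest of this section we modify the experiment. If an answer would make the transcript non-sparse, we discard it and stop the adversary. This changes the probability of a collision by at most $N^{-2}$ and preserves (P1) and (P2). Now every $Q_t$ is sparse.

A copy is \emph{anchored} in $Q$ if some chain in $Q$ can be put in front of it so that the resulting chain is simple. Initial parts of anchored copies are anchored.

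\begin{claim}\label{clm:weights}
Let $Q$ be a sparse transcript and fix a pattern of length $\ell\le3k$.
\begin{enumerate}[(a)]
\item The copies with a given target have weight $\lesssim1$. Those ending at a given key have weight $\lesssim N$.
\item If $\ell\ge k$, then the copies ending at a given key have weight $\lesssim1$. This holds for every $\ell$ if we count only anchored copies, or only copies with a given source.
\item If there is an open position, then the anchored copies with a given target have weight $\lesssim1/N$. So do the copies with a given source and a given target.
\item If there are no fixed positions, then the anchored copies have weight $\lesssim q$. If also $\ell\ge1$, then all copies together have weight $\lesssim qN$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Choose the steps from last to first. The values in the current step are known. A seen or fixed triple can be chosen in at most $n$ ways, by (S1). An open triple has the block of its partner, so there are at most $2N$ choices for it, each of weight $1/N$. The source of the step then has at most $n^2$ choices. Hence the weight is at most $n^{4\ell}$. The second statement follows by summing over the targets.

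(b) For $\ell\ge k$, apply (S2) to the last $k$ steps and (a) to the others. Let $\ell<k$. If the source is given, choose any path of length $k$ leading to it, declare its positions fixed, and put it in front of the pattern. This reduces the claim to the first case. In front of an anchored copy we put the last $k$ steps of an anchoring chain, declared seen. If the chain is shorter, we complete it to $k$ steps with a final part of one fixed path leading to $\IV$. In this way the anchored copies are mapped injectively, with their weights preserved, to copies of $k+1$ patterns of length $k+\ell$.

(c) Let step $h$ have an open position. The steps after $h$ have weight $\lesssim1$ by (a). The partner of the open position then has at most $n$ choices. The steps before $h$ end at the key of this partner, so they have weight $\lesssim1$ by (b). The open triple is now determined by \eqref{eq:det}, and it contributes the factor $1/N$.

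(d) Let $\ell\ge1$. Choose a seen triple of the last step in at most $q$ ways. The earlier steps end at its key, so their weight is $\lesssim1$ in the anchored case and $\lesssim N$ in general. The key and block of the remaining triple are now known. If it is seen, there is at most one choice. If it is open, there are $N$ choices of weight $1/N$. Finally, an anchored copy of length $0$ is either $\IV$ or the target of an anchored step with two seen positions.
\end{proof}

A state is \emph{hit} at time $t$ if it is the target of a simple chain in $Q_t$ in which $x_t$ occupies exactly one position, and this position is in the last $k+1$ steps. In that case the steps from the one containing $x_t$ onwards form an anchored copy in $Q_{t-1}$, with the position of $x_t$ open and all others seen. By Claim~\ref{clm:weights}(c), applied to $Q_q$, the number of triples which could cause a hit of a given state $s$ at any time during the experiment is $\lesssim1$. So, by (P2), we always have
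\begin{equation}\label{eq:hit}
\sum_t\Prob(s\text{ is hit at time }t\mid x_1,\dots,x_{t-1})\lesssim1/N.
\end{equation}

An \emph{item} is a triple or a state. A triple \emph{occurs} at its time, and a state occurs whenever it is hit. We describe bad events by \emph{witnesses}. A witness $W$ consists of some paths with $O(k)$ steps in total, a pattern on each of them, a list of those which are required to be anchored, and possibly one \emph{marked} state. It is \emph{present} in $Q$ if its paths are copies in $Q$, anchored where required. Its items are the triples at its open positions and the marked state. If there are $r$ of them, then $\wt(W)=N^{-r}$.

A \emph{cut witness} has one further step, the \emph{cut}, which leads from the target of one of its paths to the source of another. One triple of the cut is the \emph{trigger}. The other is an additional item, and contributes $1/N$ to the weight. Deleting the cut leaves an ordinary witness, the \emph{remainder}. A cut witness is \emph{triggered} at time $t$ if its remainder is present in $Q_{t-1}$ and $x_t$ is its trigger.

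\begin{claim}\label{clm:moment}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\sigma$ be a stopping time, and fix $r=O(k)$ items, at most one of which is a state. The probability that $\sigma<\infty$ and these items occur at distinct times after $\sigma$ is $\lesssim N^{-r}\,\Prob(\sigma<\infty)$.
\item Consider a family of cut witnesses. Suppose that, for every sparse $Q$ and every key $K$, the remainders which are present in $Q$ and in which the source of the cut carries $K$ have weight at most $B$. Then
\[
\sum_W\wt(W)\,\Prob(W\text{ is triggered})\le 4qB/N^2.
\]
\end{enumerate}
\end{claim}

\begin{proof}
(a) Given the history up to any stopping time, the conditional probability that an item occurs later is at most $4/N$ for a triple, by (P2), and $\lesssim1/N$ for a state, by \eqref{eq:hit}. Apply this successively, for each of the $r!\lesssim1$ orders of the items.

(b) Fix $t$ and the first $t-1$ answers. The source of the cut must carry $K_t$. A remainder determines the two values of the cut. By (P1), for each of the two positions there is at most one possible trigger, and it has probability at most $2/N$. It determines the other triple, whose weight is $1/N$. Now sum over the remainders and over $t$.
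\end{proof}

Whenever we sum over witnesses, the lengths, the indices, the labels of the positions and the coincidences between positions can be chosen in $k^{O(k)}\lesssim1$ ways. We suppress these choices.

For a chain in $Q_q$ with states $s_0,\dots,s_L$, let $\tau_i$ be the largest time of a triple in its first $i$ steps, and let $\tau_0=0$. The next claim says that a chain never runs into a long stretch of steps on which the adversary has already started to work.

\begin{claim}\label{clm:long}
Except with probability $\lesssim q/N$, the following holds for every simple chain in $Q_q$, of length $L$ say, and every $1\le i\le L$. If each step after step $i$ has a triple in $Q_{\tau_i}$, then $x_{\tau_i}$ occupies exactly one position of the chain, in a step $h$ with $L-k\le h\le i$. In particular, $s_i$ is hit at time $\tau_i$.
\end{claim}

\begin{proof}
Let $t=\tau_i$, and let $h\le i$ be the first step containing $x_t$. If $h\ge L-k$, the conclusion follows from simplicity. Suppose that $h+k+1\le L$. The steps before $h$ are in $Q_{t-1}$. By simplicity, $x_t$ occupies only one position in steps $h,\dots,h+k+1$, so each of these steps has a triple in $Q_{t-1}$.

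Take steps $h,\dots,h+k$ as a witness, with the triples of $Q_{t-1}$ seen and the others open. It is anchored in $Q_{t-1}$, and it ends at the key of a triple of $Q_{t-1}$. Apply Claim~\ref{clm:moment}(a), with $\sigma$ the first time when the witness is present and ends at the key of a triple in the transcript. It remains to bound the weight of the witnesses with $\sigma<\infty$. There are at most $q$ choices of the key. The last $k$ steps have weight $\lesssim1$ by Claim~\ref{clm:weights}(b). The first step is anchored and has an open position, so it has weight $\lesssim1/N$ by Claim~\ref{clm:weights}(c).
\end{proof}

A chain is \emph{proper} if no key appears twice among any $3k$ consecutive states, where each state contributes two keys. A chain is simple as soon as it is proper after deleting its last step.

\begin{claim}\label{clm:proper}
Except with probability $\lesssim q/N$, every chain in $Q_q$ is proper.
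\end{claim}

\begin{proof}
Suppose that the conclusion of Claim~\ref{clm:long} holds, and take a shortest improper chain. It is simple, and its length $L$ is positive by the assumption on $\IV$.

Suppose first that the two keys of $s_L$ are equal. There are at most $nN$ such states. The state $s_L$ is hit at time $\tau_L$. Strictly before that, the earlier triple of step $L$ is obtained, and its value is one of two values determined by $s_L$. For a given state, such a value appears with probability at most $4q/N$. By Claim~\ref{clm:moment}(a), this case has probability $\lesssim N\cdot(q/N)\cdot N^{-1}$.

Otherwise $s_L$ shares a key with some $s_i$, where $0<L-i<3k$. In each of the steps $i+1,\dots,L$ take the earlier triple, and let $x_t$ be the latest of these, lying in step $h$. We turn these steps into a cut witness with cut $h$ and trigger $x_t$. Outside the cut, the triples of $Q_{t-1}$ are seen and the others are open. If $\tau_i<t$, we require steps $i+1,\dots,h-1$ to be anchored. If $\tau_i\ge t$, we mark $s_i$. In the latter case Claim~\ref{clm:long} shows that $s_i$ is hit at time $\tau_i$ and that $x_{\tau_i}$ is in none of the steps $i+1,\dots,L$. Thus, in both cases, the witness is triggered at time $t$ and its items occur at distinct later times.

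Given $K$, steps $i+1,\dots,h-1$ ending at $K$ have weight $\lesssim1$. This follows from Claim~\ref{clm:weights}(b) if they are anchored, and from Claim~\ref{clm:weights}(a) and the weight of the mark otherwise. They determine $s_i$. Steps $h+1,\dots,L$ end at a key of $s_i$, so they have weight $\lesssim N$. The two parts of Claim~\ref{clm:moment}, with $B\lesssim N$, complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two colliding chains may have triples in common, and not necessarily in corresponding steps. To control this we exclude a wider class of configurations. Let $\pi$ and $\pi'$ be chains in $Q_q$ with states $s_0,\dots,s_L$ and $s'_0,\dots,s'_{L'}$. They form an \emph{obstruction} if one of the following holds.
\begin{enumerate}
\item[(O1)] The chains are distinct, and $s_L$ and $s'_{L'}$ carry the same two keys, in some order.
\item[(O2)] There are $i,i'\ge0$ with $0\le L-i\le k+1$, $0\le L'-i'\le k+1$ and $(i,i')\ne(L,L')$, such that $s_L$ shares a key with $s'_{i'}$, and $s'_{L'}$ shares a key with $s_i$.
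\end{enumerate}
A collision gives an obstruction of type (O1). It therefore suffices to show that the following event has probability $\lesssim q/N$: the conclusions of Claims~\ref{clm:long} and~\ref{clm:proper} hold, and there is an obstruction. On this event take an obstruction with $L+L'$ minimal, and fix its type. For type (O1) put $i=L$ and $i'=L'$. We write $\tau_j$ and $\tau'_j$ for the times associated with $\pi$ and $\pi'$.

Let $c$ be the length of the longest common initial part of the two chains. Put $a=\max(0,L-k-1)$ and $a'=\max(0,L'-k-1)$. If $\max(a,a')\le c$, call the obstruction \emph{forked} and redefine $a=a'=c$. We have $a\le i$. Indeed, otherwise the obstruction is forked, of type (O2), and $i<c$. Then $s'_i=s_i$ shares a key with $s'_{L'}$, while
\[
0<L'-i\le(L'-c)+(L-i)\le2k+2,
\]
so $\pi'$ is not proper. In the same way $a'\le i'$.

Steps $a+1,\dots,L$ form the \emph{window} of $\pi$. It splits into the \emph{stem}, consisting of steps $a+1,\dots,i$, and the \emph{tip}, consisting of steps $i+1,\dots,L$. The same terms apply to $\pi'$. A triple occupies at most one position in each window. It is \emph{shared} if it lies in both windows, and \emph{private} if it lies in exactly one. We establish three properties.

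\medskip\noindent
\emph{(i) Every step of a window has a private triple.}
Suppose that both triples of step $j$ of $\pi$ lie in the window of $\pi'$, in steps $j_1\le j_2$. Then $s_{j-1}$ shares a key with each of $s'_{j_1-1}$ and $s'_{j_2-1}$. If $j_1<j_2$, the initial parts of lengths $j-1$ and $j_2-1$ form a smaller obstruction of type (O2). If $j_1=j_2$, their targets carry the same two keys, so by minimality they coincide. Then the obstruction is forked and $j=j_1=c+1$. So the chains have the same step $c+1$, contrary to the definition of $c$.

\medskip\noindent
\emph{(ii) All triples in the tips are private.}
Suppose that step $j>i$ of $\pi$ and step $j'>a'$ of $\pi'$ have a common triple. Then $s_{j-1}$ shares a key with $s'_{j'-1}$. So the first $j-1$ steps of $\pi$ and the whole of $\pi'$ form a smaller obstruction of type (O2), with indices $i$ and $j'-1$.

\medskip
Call a triple \emph{critical} if it is a private triple of a stem, or the earlier triple in a step of a tip. By (i) and (ii), every step of a window has a critical triple, and all critical triples are private. The windows are not both empty. Let $x_t$ be the latest critical triple.

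\medskip\noindent
\emph{(iii) Either $\tau_a,\tau'_{a'}<t$, or the obstruction is forked and $s_c$ is hit at the time $\tau_c>t$, which is not the time of a triple in either window.}
Suppose, say, that $\tau_a\ge t$. Then $a\ge1$ and every step after step $a$ has a triple in $Q_{\tau_a}$. Claim~\ref{clm:long} gives $a\ge L-k$, so the obstruction is forked. The rest follows by applying that claim to both chains at $c$. We refer to the second alternative as a \emph{late start}.

\medskip
We now label the windows. Triples earlier than $x_t$ are seen. Triples later than $x_t$ are open, with one exception: if such a triple is shared, it is open in $\pi$ and fixed in $\pi'$. For a late start we mark $s_c$, and otherwise we require the window of $\pi$ to be anchored. If the obstruction is not forked, we also require the window of $\pi'$ to be anchored. Thus, once the stem of $\pi$ has been chosen, the fixed triples of $\pi'$ are known, and the window of $\pi'$ is anchored or has a known source. By (iii), the anchoring requirements hold in $Q_{t-1}$, and the items occur at distinct times after $t$. In each of the cases below we choose the names $\pi$ and $\pi'$ before labelling.

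\medskip\noindent
\textbf{Case 1:} \emph{$x_t$ lies in a tip, say in step $h$ of $\pi$.}
The type is (O2). We make step $h$ the cut and $x_t$ the trigger. Every other step has a seen position. Given $K$, choose the remainder in the following order, using Claim~\ref{clm:weights}(a),(b).
\begin{itemize}
\item Steps $a+1,\dots,h-1$ of $\pi$ end at $K$. They are anchored or their source is marked, so their weight is $\lesssim1$. They include the stem of $\pi$ and the state $s_i$.
\item The window of $\pi'$ ends at a key of $s_i$, and has weight $\lesssim1$.
\item Steps $h+1,\dots,L$ of $\pi$ end at a key of $s'_{i'}$, and have weight $\lesssim N$.
\end{itemize}
By Claim~\ref{clm:moment}, with $B\lesssim N$, this case has probability $\lesssim q/N$.

\medskip
In the remaining cases we may assume that $x_t$ lies in the stem of $\pi'$. We declare its position open. Its partner is either earlier, and hence seen, or later, and hence shared and fixed. So we still have a pattern, and the items now occur at distinct times after $t-1$.

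\medskip\noindent
\textbf{Case 2:} \emph{$x_t$ lies in the stem of $\pi'$, and the type is (O1).}
The two windows form a witness which is present in $Q_{t-1}$. For a late start the window of $\pi$ is nonempty, since otherwise $s'_c$ and $s'_{L'}$ would show that $\pi'$ is not proper. Hence, by Claim~\ref{clm:weights}(d), the choices of the window of $\pi$ have weight $\lesssim q$, counting the mark if there is one. The target of $\pi'$ then has at most $2n^2$ choices. Its window has an open position, so it has weight $\lesssim1/N$ by Claim~\ref{clm:weights}(c). Apply Claim~\ref{clm:moment}(a), with $\sigma$ the first time when the witness is present. This case has probability $\lesssim q/N$.

\medskip\noindent
\textbf{Case 3:} \emph{$x_t$ lies in the stem of $\pi'$, and the type is (O2).}
Here we first sum over the stems, and then treat the tips at an earlier time. Let $x_u$ be the latest critical triple in the two tips, so that $u<t$. There are three subcases:
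\[
(\alpha)\ \ \tau_i<u,\qquad(\beta)\ \ u\le\tau_i<t,\qquad(\gamma)\ \ \tau_i\ge t.
\]
In subcase $(\beta)$, Claim~\ref{clm:long} shows that $s_i$ is hit at time $\tau_i$, and that $x_{\tau_i}$ appears in $\pi$ only once, in a step $g$ with $L-k\le g\le i$. So $x_{\tau_i}$ is not in the tip of $\pi$. It is not in the tip of $\pi'$ either. For $g>a$ this follows from (ii). For $g\le a$ the obstruction is forked, step $g$ also belongs to $\pi'$, and $L'-g\le2k+1$, so it follows from the simplicity of $\pi'$. In particular, $\tau_i>u$.

Form a cut witness $S$ from the two tips, with trigger $x_u$. In $S$, outside the cut, the triples earlier than $x_u$ are seen and the later ones are open. In subcase $(\alpha)$ the path of $S$ which starts the tip of $\pi$ is required to be anchored. In subcase $(\beta)$ the state $s_i$ is marked. We record in $S$ the subcase and the set of its triples which are later than $x_t$, and we let $r(S)$ be the size of this set. Let $\sigma_S$ be the first time by which $S$ has been triggered and all its other items have subsequently occurred at distinct times. For a given $S$ this is a stopping time, and for the $S$ arising from our obstruction we have $\sigma_S<t$.

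Fix $S$. It determines the targets of both stems. Put $\theta=1$ in subcases $(\alpha)$ and $(\beta)$, and $\theta=1/N$ in subcase $(\gamma)$. The choices of the stem of $\pi$ have weight $\lesssim\theta$. This follows from Claim~\ref{clm:weights}(a),(c), because in subcase $(\gamma)$ either $s_c$ is marked, or the stem is anchored and has an open position. The choices of the stem of $\pi'$ then have weight $\lesssim1/N$, by Claim~\ref{clm:weights}(c).

Apply Claim~\ref{clm:moment}(a) to the items of the stems and the $r(S)$ recorded triples. As the stopping time take the first time, not before $\sigma_S$, when the stems are present. After summing over the stems, we find that the probability of each subcase is
\[
\lesssim\frac\theta N\sum_SN^{-r(S)}\,\Prob(\sigma_S<\infty)
\lesssim\frac\theta N\sum_S\wt(S)\,\Prob(S\text{ is triggered}),
\]
where the second inequality is another use of Claim~\ref{clm:moment}(a).

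The remainder of $S$ consists of three paths: the part of one tip before the cut, the other tip, and the part of the first tip after the cut. Given $K$, choose them in this order. The first ends at $K$. By (O2), each of the other two ends at a key carried by the source of the previous one. So each has weight $\lesssim N$, by Claim~\ref{clm:weights}(a). In subcase $(\alpha)$ one of them is anchored and has weight $\lesssim1$. In subcase $(\beta)$ the mark contributes $1/N$. Thus Claim~\ref{clm:moment}(b) applies with $B\lesssim N^2/\theta$ in every subcase, and the probability is
\[
\lesssim\frac\theta N\cdot\frac q{N^2}\cdot\frac{N^2}\theta=\frac qN.
\]

The three cases are exhaustive, so $\Adv(q)\lesssim q/N$. As $n^{k}=2^{O(\sqrt{n\log n})}$, the theorem follows.
\end{proof}

\section{Preparations for the Proof of Lemma \ref{lem:sparse}}\label{sec:prep}
We return to the original experiment, still with $q\le\eps N$. Write $\E_{t-1}$ for the expectation conditioned on the first $t-1$ answers. We need a standard Chernoff-type bound.

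\begin{claim}\label{clm:tail}
Let $\xi_t\in[0,b]$ be determined by the first $t$ answers, and suppose that always $\sum_t\E_{t-1}\xi_t\le z/4$. Then $\Prob(\sum_t\xi_t\ge z)\le\exp(-z/(2b))$.
\end{claim}

\begin{proof}
Since $e^y\le1+2y$ on $[0,1]$, the sequence $\exp\big(\sum_{j\le t}(\xi_j-2\E_{j-1}\xi_j)/b\big)$ is a supermartingale. Apply Markov's inequality.
\end{proof}

For $j\ge0$ let $w_j=\max(1,N\eps^j)$. This sequence is nonincreasing, with $w_0=N$, $w_1=\eps N$ and $w_k=1$. Moreover,
\begin{equation}\label{eq:w}
w_iw_j\le Nw_{i+j}.
\end{equation}
Indeed, if one factor on the left equals $1$, the other is at most $N$. Otherwise the left side is $N^2\eps^{i+j}$.

Call a transcript $Q$ \emph{tame} if it satisfies (S1) and the following two conditions.
\begin{enumerate}
\item[(T1)] At most $8\eps\sqrt N$ triples of $Q$ have a value with any given left half, and likewise for right halves.
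\item[(T2)] Every pattern of length $1\le\ell\le k$ with $m$ seen positions and no open ones has at most $n^{3(\ell+m)}w_{\ell+1}$ copies in $Q$ ending at any given key.
\end{enumerate}
A pattern whose positions are all fixed has at most $n^2$ copies. So the empty transcript is tame. Subsets of tame transcripts are tame.

\begin{claim}\label{clm:values}
With probability at least $1-2N^{-3}$ the transcript $Q_q$ satisfies (S1) and (T1).
\end{claim}

\begin{proof}
By (P1), condition (S1) fails with probability at most
\[
N\binom qn(2/N)^n\le N(2\eps)^n\le N^{-3}.
\]
Each query yields a value with a given half with conditional probability at most $2/\sqrt N$. By Claim~\ref{clm:tail}, with $b=1$ and $z=8\eps\sqrt N$, condition (T1) fails with probability at most $2\sqrt N\exp(-4\eps\sqrt N)\le N^{-3}$.
\end{proof}

We shall twice split a path at a chosen position. The next claim counts the possibilities for its later part.

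\begin{claim}\label{clm:split}
Let $Q$ be tame and let $K$ be a key. In a pattern of length $\ell\le k$, choose a position in step $h$. Suppose that neither its partner nor any position after step $h$ is open, and that $m'$ positions after step $h$ are seen. Allow an arbitrary triple at the chosen position. Then, among the copies ending at $K$, there are at most
\[
16n\cdot n^{3(\ell-h+m')}w_{\ell-h+1}
\]
possibilities for the path formed by steps $h+1,\dots,\ell$ together with the triple at the partner position.
\end{claim}

\begin{proof}
If $h<\ell$, apply (T2) to steps $h+1,\dots,\ell$. Their source determines the value of the partner, which then has at most $n$ choices by (S1).

Let $h=\ell$. There are at most $2n$ ways to choose a side of the target and a word on that side which gives the key $K$. This word determines one half of each of the two values of step $h$. The partner has at most $8\eps\sqrt N$ choices by (T1), and only one if it is fixed. The unknown half of the other value has $\sqrt N$ choices, and the target is then determined. The product is $16n\eps N=16nw_1$.
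\end{proof}

\begin{claim}\label{clm:tame}
Every tame transcript is sparse.
\end{claim}

\begin{proof}
We show by induction on $\ell\le k$ that, for every pattern of length $\ell$, the copies ending at a given key have weight at most $n^{9\ell+2}w_\ell$. For $\ell=k$ this is (S2). For $\ell=0$ there are at most $2nN$ copies. If $\ell\ge1$ and no position is open, the bound follows from (T2).

Otherwise let the last open position be in step $h$. Choose the later steps and the partner by Claim~\ref{clm:split}. The first $h-1$ steps end at the key of the partner, so the inductive hypothesis applies to them. The open triple is then determined by \eqref{eq:det}. By \eqref{eq:w}, the weight is at most
\[
16n\cdot n^{9(\ell-h)}w_{\ell-h+1}\cdot n^{9(h-1)+2}w_{h-1}\cdot N^{-1}\le n^{9\ell+2}w_\ell.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:sparse}}\label{sec:lem}
By Claims~\ref{clm:values} and~\ref{clm:tame}, it is enough to bound the probability that, for some $t$, the transcript $Q_{t-1}$ is tame and $Q_t$ violates (T2).

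Fix a key $K$ and a pattern $P$ of length $1\le\ell\le k$ with $m\ge1$ seen positions and no open ones. Put
\[
z=n^{3(\ell+m)}w_{\ell+1}.
\]
For any pattern $P'$, let $Y(P',Q)$ be the number of its copies in $Q$ which end at $K$. Define
\[
\xi_t=\begin{cases}Y(P,Q_t)-Y(P,Q_{t-1})&\text{if $Q_{t-1}$ is tame},\\ 0&\text{otherwise.}\end{cases}
\]
Since $Y(P,Q_0)=0$, if the first non-tame transcript violates (T2) for $P$ and $K$, then $\sum_t\xi_t>z$. We verify the two assumptions of Claim~\ref{clm:tail}.

For a seen position $v$ and a triple $x$, let $P_{v,x}$ be the pattern obtained from $P$ by fixing $v$ to $x$. As $\ell\le k$, the triples at the seen positions of a copy are distinct. So a copy which is new at time $t$ has $x_t$ at exactly one seen position, and members of $Q_{t-1}$ at the others. Therefore
\begin{equation}\label{eq:inc}
\xi_t\le\sum_vY(P_{v,x_t},Q_{t-1}).
\end{equation}
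Each $P_{v,x}$ has $m-1$ seen positions. Applying (T2) to $Q_{t-1}$, we get
\begin{equation}\label{eq:jump}
0\le\xi_t\le b:=2kz/n^3.
\end{equation}

Next we bound the sum of the conditional expectations, separately for each outcome of the experiment. Let $Q^*$ be the last tame transcript among $Q_0,\dots,Q_q$, and let $H(x)=\sum_tp_t(x)$. By (P1) and (P2),
\begin{equation}\label{eq:H}
H(x)\le4/N\qquad\text{and}\qquad\sum_{x\text{ of value }Z}H(x)\le2q/N\le2w_1/N
\end{equation}
for all $x$ and $Z$. The function $Y$ is monotone in the transcript, so \eqref{eq:inc} gives
\begin{equation}\label{eq:comp}
\sum_t\E_{t-1}\xi_t\le\sum_v\sum_xH(x)\,Y(P_{v,x},Q^*).
\end{equation}

Fix $v$, lying in step $h$. Let $m'$ and $m''$ be the numbers of seen positions after and before step $h$, so that $m'+m''\le m-1$. The inner sum in \eqref{eq:comp} runs over paths, each counted with the factor $H(x)$, where $x$ is its triple at $v$. First choose the steps after $h$ and the partner of $v$, as in Claim~\ref{clm:split}. This determines the value of $x$.

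If $h>1$, the first $h-1$ steps end at the key of the partner. By (T2) there are at most $n^{3(h-1+m'')}w_h$ choices for them. Each determines $x$ by \eqref{eq:det}, and $H(x)\le4/N$. If $h=1$, we sum over $x$ using the second part of \eqref{eq:H}, and then choose the source in at most $n^2$ ways. In both cases the contribution is at most
\[
2n^2\cdot n^{3(h-1+m'')}w_h/N.
\]
Multiplying by the bound of Claim~\ref{clm:split} and using \eqref{eq:w}, we see that the inner sum is at most
\[
32n^3\cdot n^{3(\ell-1+m-1)}\cdot\frac{w_{\ell-h+1}w_h}N\le\frac{32z}{n^3}.
\]
There are at most $2k$ positions $v$, and so $\sum_t\E_{t-1}\xi_t\le64kz/n^3\le z/4$.

Now Claim~\ref{clm:tail} and \eqref{eq:jump} give
\[
\Prob\Big(\sum_t\xi_t\ge z\Big)\le\exp\big(-n^3/(4k)\big).
\]
There are at most $2N^3$ triples, so the number of pairs $(P,K)$ is at most $k(2N^3+1)^{2k}\cdot2N\le N^{8k}$. Since $k\le\sqrt n$, the probability that $Q_q$ is not tame is at most
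\[
2N^{-3}+N^{8k}\exp\big(-n^3/(4k)\big)\le N^{-2}.
\]
This proves the lemma.\qed

\section{Concluding Remarks}
Theorem~\ref{thm:main} is an asymptotic statement. We have not optimized the constants, and the proof does not improve the numerical bound of \cite{S07} for $n=128$.

The factor $2^{O(\sqrt{n\log n})}$ arises from balancing $1/\eps=2^{n/k}$ against a polynomial loss in each of $k$ steps. The attack in \cite{KMRT} saves only a polynomial factor over the birthday bound, and we expect that no more can be saved.

\begin{conjecture}
There is a constant $C$ such that, under the assumptions of Theorem~\ref{thm:main}, $\Adv(2^n/n^C)\to0$ as $n\to\infty$.
\end{conjecture}

Our argument relies on \eqref{eq:det}, which holds because the two calls to the cipher in a step encrypt the same block. This is not so in the second half of the compression function of MDC-4, and the proof does not apply to that construction as it stands. We expect the same exponent there.

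\begin{conjecture}
In the ideal cipher model, finding a collision for the MDC-4 hash function, from an initial state with two distinct keys, requires $2^{(1-o(1))n}$ queries.
\end{conjecture}

\begin{thebibliography}{9}

\bibitem{FFLW}
E.~Fleischmann, C.~Forler, S.~Lucks, and J.~Wenzel.
The collision security of MDC-4.
Cryptology ePrint Archive, Paper 2012/096, 2012.

\bibitem{KV}
J.~H. Kim and V.~H. Vu.
Concentration of multivariate polynomials and its applications.
\emph{Combinatorica}, 20:417--434, 2000.

\bibitem{KMRT}
L.~R. Knudsen, F.~Mendel, C.~Rechberger, and S.~S. Thomsen.
Cryptanalysis of MDC-2.
In \emph{EUROCRYPT 2009}, LNCS 5479, pages 106--120. Springer, 2009.

\bibitem{LS}
J.~Lee and M.~Stam.
MJH: A faster alternative to MDC-2.
Cryptology ePrint Archive, Paper 2014/108, 2014. Preliminary version in \emph{CT-RSA 2011}.

\bibitem{M14}
B.~Mennink.
On the collision and preimage security of MDC-4 in the ideal cipher model.
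Cryptology ePrint Archive, Paper 2012/113, 2012.

\bibitem{MS}
C.~H. Meyer and M.~Schilling.
Secure program load with manipulation detection code.
In \emph{Proceedings of SECURICOM 88}, pages 111--130, 1988.

\bibitem{Sp}
J.~Spencer.
Counting extensions.
\emph{J. Combin. Theory Ser. A}, 55:247--255, 1990.

\bibitem{S07}
J.~P. Steinberger.
The collision intractability of MDC-2 in the ideal-cipher model.
In \emph{EUROCRYPT 2007}, LNCS 4515, pages 34--51. Springer, 2007.

\end{thebibliography}
\end{document}
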